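\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thmInt}{Theorem}
\renewcommand{\thethmInt}{\Alph{thmInt}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\newcommand{\D}{\mathbf{D}}
\newcommand{\Perf}{\mathbf{D}^{\mathrm{perf}}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
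\newcommand{\la}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Noetherianity and separatedness are derived invariants]{Noetherianity and separatedness are derived invariants of schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ and $Y$ be quasi-compact, quasi-separated schemes. Suppose that the triangulated category of perfect complexes on $Y$ is equivalent to that on $X$, or to a semiorthogonal component of it. We prove that $Y$ is noetherian if $X$ is, and that $Y$ is separated if $X$ is. No base ring, enhancement or Fourier--Mukai kernel is assumed to be given.

When $X$ has both properties, the two schemes are linked by a correspondence which is proper over each of them. In that case finite type, properness and quasi-excellence also pass from $X$ to $Y$.
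\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Which properties of a scheme survive a derived equivalence? Many answers are known. Bondal and Orlov \cite{BO} showed that a smooth projective variety with ample canonical or anticanonical bundle is determined by its derived category, and Ballard \cite{Ba} extended this to Gorenstein varieties. Hern\'andez Ruip\'erez, L\'opez Mart\'in and Sancho de Salas \cite{HLS} studied the Cohen--Macaulay and Gorenstein properties of projective Fourier--Mukai partners. Recently Guisado Villalgordo and Lank \cite{GL} treated smoothness and the Gorenstein property for proper flat families. Lank \cite{La} treated dimension and the Cohen--Macaulay property for proper algebraic spaces over a field.

These theorems all start by assuming that \emph{both} schemes satisfy the classical finiteness conditions. Likewise, the categorical criterion for properness in \cite{Or} concerns schemes already known to be separated and of finite type.

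The foundations no longer need such assumptions. Every quasi-compact, quasi-separated scheme $X$ has seven standard derived categories,
\[
\D_{\mathrm{qc}}(X),\quad \D^-_{\mathrm{qc}}(X),\quad \D^+_{\mathrm{qc}}(X),\quad \D^b_{\mathrm{qc}}(X),\quad \Perf(X),\quad \D^p_{\mathrm{qc}}(X),\quad \D^{p,b}_{\mathrm{qc}}(X).
\]
The last two consist of the pseudocoherent and of the bounded pseudocoherent complexes. Canonaco, Neeman and Stellari \cite[main theorem and Section 10.2]{CNS2} proved that a triangulated equivalence between any one of these and its counterpart for $Y$ restricts to an equivalence $\Perf(X)\cong\Perf(Y)$. When such an equivalence exists we call $X$ and $Y$ \emph{derived equivalent}. The same authors proved that $\Perf(X)$ has a unique enhancement \cite{CNS1}; see also \cite{CNS3}.

One can therefore ask whether a derived equivalence can lead out of the classical world. Can a noetherian scheme be derived equivalent to a non-noetherian one, or a separated scheme to a non-separated one? No formal principle forbids it. In Rickard's Morita theory for rings \cite{Ri}, which is the model for \cite{CNS2}, a right artinian ring can be derived equivalent to a ring that is not right noetherian (Example~\ref{ex:rings}).

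\subsection*{The results}

For schemes neither thing can happen.

\begin{thmInt}\label{thm:A}
Let $X$ and $Y$ be derived equivalent quasi-compact, quasi-separated schemes.
\begin{enumerate}[\upshape(i)]
\item $X$ is noetherian if and only if $Y$ is noetherian.
\item $X$ is separated if and only if $Y$ is separated.
\end{enumerate}
\end{thmInt}

The two parts are independent: in (i) the schemes need not be separated, and in (ii) they need not be noetherian. The theorem is a special case of the following one.

\begin{thmInt}\label{thm:B}
Let $X$ and $Y$ be quasi-compact, quasi-separated schemes. Assume that there is a fully faithful triangulated functor $\Perf(Y)\to\Perf(X)$ with a left or a right adjoint.
\begin{enumerate}[\upshape(i)]
\item If $X$ is noetherian, then $Y$ is noetherian.
\item If $X$ is separated, then $Y$ is separated.
\end{enumerate}
\end{thmInt}

Without the adjoint, (i) fails even when $X$ is a smooth complex threefold (Example~\ref{ex:zariski}). When both parts apply, the relation between $X$ and $Y$ becomes geometric.

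\begin{thmInt}\label{thm:C}
In the situation of Theorem~\ref{thm:B}, assume that $X$ is noetherian and separated. Then there is a closed subscheme $W\subseteq X\times_\ZZ Y$ which is proper over $X$, and proper and surjective over $Y$. There is also a ring homomorphism $\Gamma(X,\cO_X)\to\Gamma(Y,\cO_Y)$ compatible with the two projections from $W$. Moreover:
\begin{enumerate}[\upshape(i)]
\item If $X$ is of finite type, respectively proper, over a noetherian ring $k$, then so is $Y$.
\item If $X$ is quasi-excellent, then so is $Y$.
\end{enumerate}
\end{thmInt}

For instance, the Bondal--Orlov theorem determines a variety among all quasi-compact, quasi-separated schemes (Corollary~\ref{cor:BO}). We do not know whether (i) and (ii) of Theorem~\ref{thm:C} hold without separatedness.

We now describe the proofs. Uniqueness of enhancements lets us replace the given functor by an integral transform with the same image. Its kernel $K$ has finite \emph{global} cohomology over each factor, and we must extract \emph{local} information from this. On separated schemes of finite type, global finiteness of this kind is known to force coherence; see Ben-Zvi, Nadler and Preygel \cite{BNP}, and the sections ``Characterizing pseudo-coherent complexes'' of \cite{St}. We borrow from this circle of ideas the device of testing against a graph. Coherence itself is not available to us: on the line with a doubled origin, even the kernel of the identity functor is not coherent.

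The substitute is Proposition~\ref{prop:split}. Near the generic point of a stratum, it exhibits the completion of $K$ as a direct summand of a base change of $K$, and this base change is flat if $X$ is noetherian. Comparing lowest cohomological degrees then shows that derived completions on $Y$ have no higher Tor against residue fields. This is the fact needed to finish Cohen's classical argument. For separatedness we compare highest degrees instead, over a valuation ring of rank one.

\subsection*{Structure of the paper}

Section~\ref{S1} recalls standard facts. Section~\ref{S2} introduces finite complexes and proves the splitting result, and Section~\ref{S3} constructs the kernel. The two parts of Theorem~\ref{thm:B} are proved in Sections~\ref{S4} and~\ref{S5}, which are independent of each other. Section~\ref{S6} contains the proof of Theorem~\ref{thm:C} and the examples.

\section{Reminder of some standard facts}\label{S1}

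In this section we fix conventions and list the results we use without proof.

\subsection{Schemes and their derived categories}

\begin{notation}
All schemes are quasi-compact and quasi-separated. Rings are commutative, except in Example~\ref{ex:rings}. We write $\D(T)$ for $\D_{\mathrm{qc}}(T)$ with its usual $\ZZ$-linear enhancement and its standard $t$-structure. Limits, tensor products, inverse images and direct images of complexes are derived.

Complexes on a product $T\times S$ are taken on the derived product over $\ZZ$. On $\Spec B\times\Spec A$ they are dg modules over $B\otimes^{\mathbf L}_\ZZ A$. With this convention, base change and the projection formula always hold. The topological space is that of the ordinary product, and cohomology sheaves and closed subschemes live on the ordinary product.

We put $T_A=T\times\Spec A$, and we identify a point $\xi\in T(A)$ with the corresponding section of $T_A$. A complex is \emph{supported} on a closed subset if it vanishes on the complement. The \emph{top degree} of a nonzero, bounded above complex $E$ is the largest $d$ with $\cH^d(E)\neq0$. For $E\in\D^{\leq d}$, the formation of $\cH^d(E)$ takes derived pullback to ordinary pullback.
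\end{notation}

\begin{reminder}\label{rem:basic}
Let $T$ be a scheme. A \emph{model} of $T$ is an affine morphism $T\to T_0$ with $T_0$ of finite type over $\ZZ$.
\begin{enumerate}[\upshape(i)]
\item $T$ is the limit of a cofiltered system of models $T_i$ with affine transition maps. If $T$ is separated, the $T_i$ can be chosen separated. An affine open subset of $T$, together with finitely many functions on it, descends to some $T_i$. See \cite[Appendix C]{TT}.
\item $\RG(T,-)$ has finite cohomological dimension, the compact objects of $\D(T)$ are the perfect complexes, and there is a compact generator $G$ \cite[Section 3]{BV}. As $T_A\to T$ is affine, the pullback of $G$ is a compact generator of $\D(T_A)$.
\item An object $M\in\D(T)$ is bounded if and only if $\mathbf R\!\Hom(G,M)$ is bounded. See \cite[Theorem 4.2]{LN} and \cite[Theorem 3.2]{Ne}.
\item If $Q\in\D(T)$ is pseudocoherent, then for every $m$ there is a morphism from a perfect complex to $Q$ with cone in $\D^{\leq-m}$ \cite[Theorem 4.1]{LN}.
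\item Sending a kernel to its integral transform identifies $\D(S\times T)$ with the category of continuous dg functors $\D(T)\to\D(S)$. Indeed, the exterior product of compact generators is a compact generator, so by the K\"unneth formula both sides are the same category of bimodules. See \cite[Sections 7 and 8]{To} and \cite[Section 4]{BFN}.
\end{enumerate}
\end{reminder}

\begin{lemma}\label{lem:fibres}
Let $A$ be a noetherian ring and $M\in\D(A)$. If $M\otimes_Ak(\fp)\in\D^{\geq0}$ for every prime $\fp$, then $M\in\D^{\geq0}$. In particular, a nonzero complex on a noetherian scheme has a nonzero fibre.
\end{lemma}

\begin{proof}
Suppose not, and let $\fa$ be maximal among the ideals with $M\otimes_AA/\fa\notin\D^{\geq0}$. For $g\notin\fa$, the module $A/\fa$ is an extension of $A/(\fa+gA)$ by $A/(\fa:g)$. Hence $\fa$ is prime, and every $g\notin\fa$ acts injectively on $H^i(M\otimes_AA/\fa)$ for $i<0$. These modules therefore embed in $H^i(M\otimes_Ak(\fa))=0$, a contradiction.
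\end{proof}

\subsection{Torsion and completion}

Let $I=(f_1,\dots,f_r)$ be an ideal of a ring $A$. For $E\in\D(T_A)$ put
\[
\Gamma_IE=E\otimes_A\bigotimes_{i=1}^r(A\to A_{f_i}),\qquad
\Lambda_IE=\lim_n\big(E\otimes_A\mathrm{Kos}(f_1^n,\dots,f_r^n)\big),
\]
where the limit is taken in $\D(T_A)$. Write $\wh A=\Lambda_IA\in\D(A)$.

\begin{reminder}\label{rem:compl}
We use the following facts; see \cite[Tag 091N]{St} and the sections following it.
\begin{enumerate}[\upshape(i)]
\item $\Gamma_IE$ is supported on $V(I)$, and equals $E$ if $E$ is supported there. The maps $\Gamma_IE\to E\to\Lambda_IE$ become isomorphisms under $\Gamma_I$ and under $\Lambda_I$.
\item $\Lambda_I$ commutes with direct images and with tensoring by perfect complexes. It need not commute with restriction to open subsets.
\item On $\D(A)$ the functor $\Lambda_I$ preserves $\D^{\leq0}$.
\item If $J$ is a finitely generated ideal, then $H^0(\wh A)/JH^0(\wh A)$ is derived complete. In particular it receives no nonzero $A$-linear map from $A_f$, for any $f\in I$.
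\item If $A$ is noetherian, then $\wh A$ is the usual completion and is flat over $A$.
\end{enumerate}
\end{reminder}

\section{Finite complexes}\label{S2}

We first isolate the global finiteness property that kernels have. We then study what it says locally.

\subsection{Definition and basic properties}

\begin{defin}
A bounded above complex $E\in\D(T_A)$ is \emph{$A$-finite} if $\RG(T_A,E\otimes G)$ is pseudocoherent over $A$ for every perfect complex $G$ on $T$.
\end{defin}

\begin{lemma}\label{lem:finite}
Let $E\in\D(T_A)$ be $A$-finite.
\begin{enumerate}[\upshape(i)]
\item The base change of $E$ along any homomorphism $A\to A'$ is $A'$-finite. The direct image of $E$ along any model $T\to T_0$ is $A$-finite.
\item If $Q$ is the pullback of a coherent sheaf along a morphism from $T_A$ to a noetherian scheme, then $E\otimes Q$ is $A$-finite.
\item For every finitely generated ideal $I\subseteq A$, the natural map $E\otimes_A\wh A\to\Lambda_IE$ is an isomorphism.
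\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is base change and the projection formula.

By Reminder~\ref{rem:basic}(ii), $\RG(T_A,E\otimes P)$ is pseudocoherent for every perfect $P$ on $T_A$. In (ii), Reminder~\ref{rem:basic}(iv) provides maps $P\to Q$ with $P$ perfect and with cone in arbitrarily low degrees. So $\RG(T_A,E\otimes Q\otimes G)$ receives maps from pseudocoherent complexes with cones in arbitrarily low degrees. It is therefore pseudocoherent.

For (iii), apply the jointly conservative functors $\RG(T_A,-\otimes G)$. This reduces us to showing that $M\otimes_A\wh A\to\Lambda_IM$ is an isomorphism for pseudocoherent $M\in\D(A)$. That is clear for perfect $M$. It follows in general because both functors preserve $\D^{\leq0}$.
\end{proof}

\subsection{Charts and the splitting result}

\begin{defin}
A \emph{chart} of $T$ consists of a model $T\to T_0$, a closed subset $Z_0\subseteq T_0$, an affine open $V_0\subseteq T_0$ and a closed immersion $\iota\colon V_0\to\Aff^n=\Spec\ZZ[s]$, where $s=(s_1,\dots,s_n)$. We require that the image $\Sigma$ of $Z_0\cap V_0$ under the graph map
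\[
\gamma=(\mathrm{incl},\iota)\colon V_0\la T_0\times\Aff^n
\]
be closed.

We write $Z$ and $V=\Spec B$ for the preimages of $Z_0$ and $V_0$ in $T$. Thus $B$ is a $\ZZ[s]$-algebra. The \emph{ideal of the chart} is the radical ideal $I\subseteq\ZZ[s]$ of $\iota(Z_0\cap V_0)$. We also write $I$ for the ideal it generates in a $\ZZ[s]$-algebra.
\end{defin}

\begin{lemma}\label{lem:charts}
Let $T\to T_0$ be a model.
\begin{enumerate}[\upshape(i)]
\item If $T_0$ is separated, then $Z_0=T_0$ and any $V_0$ and $\iota$ form a chart.
\item For every $t_0\in T_0$ there are charts with $Z_0=\ov{\{t_0\}}$ and with $V_0$ an arbitrarily small neighbourhood of $t_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The chart condition says that the graph $\Delta\subseteq Z_0\times(Z_0\cap V_0)$ of the inclusion is closed. This gives (i).

For (ii), start with any affine neighbourhood $V_0$ of $t_0$, and give $Z_0$ its reduced structure. The generic point of $\Delta$ is a rational point of the fibre of the second projection over $t_0$, hence is closed in that fibre. So the closed set $\ov\Delta\setminus\Delta$ misses this fibre. By Chevalley's theorem its image in $Z_0\cap V_0$ is not dense. Now shrink $V_0$ so as to avoid that image.
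\end{proof}

\begin{prop}\label{prop:split}
Fix a chart of $T$ and an $A$-finite complex $E\in\D(T_A)$. Put $C=A[s]$ and $M=\RG(V_A,E)$. Regard $M$ as a complex over $C$ through $C\to B\otimes^{\mathbf L}_\ZZ A$.
\begin{enumerate}[\upshape(i)]
\item If $E$ is supported on $Z_A$, then $M$ is pseudocoherent over $C$.
\item In general, $\Lambda_IM$ is a direct summand of $M\otimes_C\wh C$ as a complex of $B$-modules.
\end{enumerate}
\end{prop}

\begin{proof}
Let $j\colon V_C\to T_C$ be the inclusion, and let $\Sigma'\subseteq V_C$ be the preimage of $\Sigma$ under $T_C\to T_0\times\Aff^n$. By the chart condition, $V_C$ and $T_C\setminus\Sigma'$ are quasi-compact open sets covering $T_C$. Their Mayer--Vietoris triangle shows:
\begin{itemize}
\item[$(*)$] if $F\in\D(T_C)$ and $j^*F$ is supported on $\Sigma'$, then $j_*j^*F$ is a direct summand of $F$.
\end{itemize}

Let $Q$ be the pullback to $T_C$ of the structure sheaf of the scheme-theoretic image of $\gamma$, and put $E'=E_C\otimes Q$. By Lemma~\ref{lem:finite} this complex is $C$-finite. Over $V_0=\Spec B_0$, the image of $\gamma$ is the graph of $\iota$. Hence
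\[
\RG(V_C,j^*E')=\big(M\otimes_{B_0}B_0[s]\big)\otimes_{B_0[s]}B_0=M,
\]
compatibly with the actions of $B$ and of $C$.

In case (i), $j^*E'$ is supported on $\Sigma'$. By $(*)$, $M$ is a direct summand of the pseudocoherent complex $\RG(T_C,E')$.

For (ii), note that $(*)$ applies to $F=\Gamma_IE'$. Applying $\Lambda_I$, we find that $j_*\Lambda_Ij^*E'$ is a direct summand of $\Lambda_IE'$. By Lemma~\ref{lem:finite}(iii) the latter is $E'\otimes_C\wh C$. Now restrict to $V_C$ and take sections.
\end{proof}

\section{From embeddings to kernels}\label{S3}

In this short section we extract from the hypothesis of Theorem~\ref{thm:B} all that its proof needs.

\subsection{Good kernels}

Let $p$ and $q$ be the projections from $X\times Y$ to $X$ and $Y$, and let $K\in\D(X\times Y)$. A morphism $\Spec A\to X$ gives a complex $K_A\in\D(Y_A)$, and a morphism $\Spec B\to Y$ gives $K_B\in\D(X_B)$. We also use the name of the morphism as the subscript. In particular, a point $y\in Y$ gives $K_y\in\D(X_{k(y)})$.

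\begin{defin}
A bounded complex $K\in\D(X\times Y)$ is a \emph{good kernel} if
\begin{enumerate}[\upshape(i)]
\item every $K_A$ is $A$-finite and every $K_B$ is $B$-finite;
\item for every $y\in Y$, the complex $K_y$ is bounded and nonzero.
\end{enumerate}
\end{defin}

\begin{prop}\label{prop:kernel}
In the situation of Theorem~\ref{thm:B} there is a good kernel $K$ whose transform $\Psi=p_*(K\otimes q^*-)\colon\D(Y)\to\D(X)$ is fully faithful. If the given functor is an equivalence, $\Psi$ can be chosen to be one.
\end{prop}

\begin{proof}
After conjugating by the dualities $(-)^\vee$ on perfect complexes, we may assume that the given functor has a left adjoint. Its essential image inherits a dg enhancement from $\Perf(X)$. By \cite[Theorem B]{CNS1} the category $\Perf(Y)$ has a unique dg enhancement. So there is a fully faithful dg functor with the same essential image, and hence with a left adjoint $\Psi_\lambda$ on homotopy categories. Its continuous extension $\Psi\colon\D(Y)\to\D(X)$ is fully faithful, and is an equivalence if the given functor is. Let $K$ be its kernel.

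For perfect $F$ on $Y$, the complex $p_*(K\otimes q^*F)=\Psi F$ is perfect. For perfect $G$ on $X$, put $G'=q_*(K\otimes p^*G)$. Then, naturally in the perfect complex $F$,
\[
\Hom(F^\vee,G')=\Hom(G^\vee,\Psi F)=\Hom\big(F^\vee,\Psi_\lambda(G^\vee)^\vee\big).
\]
Yoneda's lemma gives a map $\Psi_\lambda(G^\vee)^\vee\to G'$ inducing this bijection. It is an isomorphism, so $G'$ is perfect.

For every $F\in\D(Y)$ we have $\RG(X,G\otimes\Psi F)=\RG(Y,G'\otimes F)$. By Reminder~\ref{rem:basic}(iii), $\Psi$ therefore preserves bounded complexes. Applying this to the direct images of $\cO_V$, for $V$ in a finite affine cover of $Y$, shows that $K$ is bounded. Condition (i) now follows from the previous paragraph by base change.

Finally, the direct image of $K_y$ under the affine morphism $X_{k(y)}\to X$ is $\Psi(y_*k(y))$. This complex is bounded and nonzero, which gives (ii).
\end{proof}

We do not claim that $\Psi$ restricts to the given functor, and we do not need this.

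\section{Noetherianity}\label{S4}

Throughout this section $X$ is noetherian and $K\in\D(X\times Y)$ is a good kernel. We first show that every prime ideal of $Y$ is generically finitely generated. This is not enough on its own, as the trivial square-zero extension $\ZZ_{(\ell)}\oplus\mathbb{Q}$ shows. Rings of that kind are excluded by studying completions.

\subsection{Generic finite generation}

\begin{prop}\label{prop:generic}
For every $y\in Y$, the ideal of the reduced subscheme $\ov{\{y\}}$ is finitely generated in a neighbourhood of $y$.
\end{prop}

\begin{proof}
Choose models $X\to X_0$ and $Y\to Y_0$, and let $y_0$ be the image of $y$. The direct image of $K_y$ on $X_0$ is nonzero. By Lemma~\ref{lem:fibres} it has a nonzero fibre at some $x_0\in X_0$.

Lemma~\ref{lem:charts}(ii) gives charts of $X$ at $x_0$ and of $Y$ at $y_0$. Call their open sets $U=\Spec A\subseteq X$ and $V=\Spec B\subseteq Y$, and their coordinates $t$ and $s$. Let $P$ and $Q$ be the pullbacks to $X\times Y$ of the structure sheaves of the reduced schemes $\ov{\{x_0\}}$ and $\ov{\{y_0\}}$. Put
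\[
M=\RG(U\times V,\,K\otimes P\otimes Q).
\]
The choices of $x_0$ and $y_0$ ensure that $M\otimes_Bk(y)\neq0$. Apply Lemma~\ref{lem:finite}(ii) and Proposition~\ref{prop:split}(i) once on each side. They show that $M$ is pseudocoherent over $A[s]$ and also over $B[t]$. As $A[s]$ is noetherian, each $H^i(M)$ is a noetherian module over $A\otimes_\ZZ B$.

Let $\fp\subset B$ be the prime of $y$. Choose a maximal ideal of $k(y)[t]$ at which $M\otimes_Bk(y)$ does not vanish, and let $\fq\subset B[t]$ be its preimage. Then $M_\fq\neq0$; let $d$ be its top degree. The modules $H^i(M)$ with $i>d$ are finitely generated over $A\otimes_\ZZ B$, and almost all are zero. So one element $g\in B[t]\setminus\fq$ kills them all.

Put $B'=B[t]_g$ and $H=H^d(M)_g$. Being the top cohomology of a pseudocoherent complex, $H$ is finitely presented over $B'$. Since $H^d(M)$ is noetherian, $\fq H=JH$ for some finitely generated ideal $J\subseteq\fq$. Thus $H/\fq H$ is also finitely presented over $B'$. It is nonzero at $\fq$ by Nakayama's lemma. After replacing $g$ by a multiple, it is free of positive rank over the domain $D=B'/\fq B'$. Hence $D$ is a finitely presented $B'$-module, and so a finitely presented $B$-algebra.

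The generic fibre of $D$ over $B/\fp$ is a finite extension of $k(y)$. So there is $f\in B\setminus\fp$ such that $D_f$ is finite and free of positive rank over $(B/\fp)_f$. A finite algebra of finite presentation is finitely presented as a module. Therefore $D_f$, and its summand $(B/\fp)_f$, are finitely presented $B_f$-modules. This says that $\fp_f$ is finitely generated.
\end{proof}

\subsection{The fibres of completions}

\begin{prop}\label{prop:flat}
Fix a chart of $Y$, with open set $V=\Spec B$ and ideal $I$. Then $\wh B\otimes_Bk(y)\in\D^{\geq0}$ for every $y\in V$.
\end{prop}

\begin{proof}
The complex $K_y$ is bounded and nonzero. Let $e$ be the smallest integer with $\cH^e(K_y)\neq0$. For a quasi-compact open $U\subseteq X$, with inclusion $u\colon U_B\to X_B$, put
\[
\Theta(U)=\Lambda_I(u_*u^*K_B)\otimes_Bk(y)\ \in\ \D(X_B).
\]
We claim that $\Theta(U)\in\D^{\geq e}$.

Suppose first that $U=\Spec A$, and put $M=\RG(U\times V,K)$. Reminder~\ref{rem:compl}(ii) and the projection formula give $\Theta(U)=u_*\big(\Lambda_IM\otimes_Bk(y)\big)$. Apply Proposition~\ref{prop:split}(ii) to $K_A\in\D(Y_A)$. It shows that $\Lambda_IM\otimes_Bk(y)$ is a direct summand of
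\[
\big(M\otimes_Bk(y)\big)\otimes_C\wh C,\qquad C=A[s].
\]
Here $M\otimes_Bk(y)\in\D^{\geq e}$, and $\wh C$ is flat over the noetherian ring $C$. Since $u_*$ preserves $\D^{\geq e}$, the claim holds for affine $U$.

In general we have triangles
\[
\Theta(U\cup U')\la\Theta(U)\oplus\Theta(U')\la\Theta(U\cap U').
\]
Induction on the number of affines in a cover proves the claim first for separated $U$, and then for all $U$.

Now take $U=X$. As $K_B$ is $B$-finite, Lemma~\ref{lem:finite}(iii) gives
\[
\Theta(X)=K_B\otimes_B\wh B\otimes_Bk(y)=K_y\otimes_{k(y)}\big(\wh B\otimes_Bk(y)\big).
\]
If the second factor had cohomology in a degree $i<0$, then $\cH^{e+i}(\Theta(X))$ would be nonzero. This contradicts the claim.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:B}(i)}

By Proposition~\ref{prop:kernel} it suffices to prove the following.

\begin{theorem}
If $X$ is noetherian and there is a good kernel on $X\times Y$, then $Y$ is noetherian.
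\end{theorem}

\begin{proof}
Suppose that an affine open $\Spec B\subseteq Y$ is not noetherian. Following Cohen \cite{Co}, choose an ideal $\fp$ maximal among those which are not finitely generated. Then $\fp$ is prime and $B/\fp$ is noetherian.

By Proposition~\ref{prop:generic} there is $f\notin\fp$ with $\fp_f$ finitely generated. The ideal $\fp+fB$ is finitely generated as well. So there is a finitely generated ideal $J\subseteq\fp$ with $J_f=\fp_f$ and $J+fB=\fp+fB$. As $\fp$ is prime, the second equality gives $\fp=J+f\fp$. The module $N=\fp/J$ thus satisfies
\[
N\neq0,\qquad N=fN,\qquad N_f=0.
\]
Every element of $N$ is killed by some power of $f$ and is divisible by every power of $f$. Hence $N^2=0$ in $B/J$, and $N$ is a module over the noetherian ring $B/\fp$. Choose a prime $\fq$ minimal in the support of $N$. Then $f\in\fq$, and $N_\fq$ is nonzero and supported on $V(\fq)$.

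Choose a model of $Y$ to which $\Spec B$ and $f$ descend. Lemma~\ref{lem:charts}(ii), applied at the image of $\fq$, gives a chart with $\fq\in V\subseteq\Spec B$. Replace $B$, $\fp$, $J$ and $N$ by their restrictions to $V$. The ideal of the chart then satisfies $f\in I\subseteq\fq$. Consider the exact sequence
\[
H^{-1}(\wh B\otimes_BB/\fp)\la H^0(\wh B\otimes_BN)\stackrel{\alpha}{\la}H^0(\wh B)/JH^0(\wh B).
\]

The left term vanishes, by Proposition~\ref{prop:flat} and Lemma~\ref{lem:fibres} for the ring $B/\fp$. The map $\alpha$ also vanishes. Indeed, its source is generated by $N$ over $H^0(\wh B)$. Since $N=fN$, each element of $N$ lies in the image of a map $B_f\to N$, so Reminder~\ref{rem:compl}(iv) applies.

Hence $H^0(\wh B\otimes_BN)=0$. But $N_\fq$ is supported on $V(I)$, so Reminder~\ref{rem:compl}(i) gives $\wh B\otimes_BN_\fq=N_\fq\neq0$. This is a contradiction.
\end{proof}

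\section{Separatedness}\label{S5}

In this section $R$ is a valuation ring of rank one, $F$ is its fraction field, and $\pi\in R$ is a nonzero nonunit. Thus $F=R[1/\pi]$, and no ring lies strictly between $R$ and $F$. Polynomial rings over $R$ are coherent \cite[Theorem 7.3.3]{Gl}. We call an $R$-submodule of an $F$-vector space \emph{bounded} if it is contained in a finitely generated $R$-submodule.

\subsection{Finite complexes over valuation rings}

\begin{lemma}\label{lem:rankone}
If $T$ is not separated, then for some $R$ there are distinct $a,b\in T(R)$ with the same image in $T(F)$.
\end{lemma}

\begin{proof}
The valuative criterion gives two such points over a valuation ring $R'$ of arbitrary rank. Their equalizer is a quasi-compact subscheme of $\Spec R'$ containing the generic point. It is therefore $\Spec R'_f$ for a nonzero nonunit $f$. Take $R=(R'/\fp)_\fq$, where $\fp=\bigcap_nf^nR'$ and $\fq=\sqrt{fR'}$.
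\end{proof}

\begin{construction}\label{con:Q}
Let $T_0$ be of finite type over $\ZZ$ and let $\xi\in T_0(F)$. Let $S\subseteq(T_0)_R$ be the scheme-theoretic closure of $\xi$. Over an affine open $\Spec B_0$ containing $\xi$, it is the spectrum of the image of $B_0\otimes_\ZZ R\to F$. That image is $R$ or $F$.

Hence $S$ is of finite presentation. It consists of $\xi$ and finitely many further points, one for each extension of $\xi$ to $T_0(R)$. If there are $m\geq1$ extensions, then $S$ is $m$ copies of $\Spec R$ glued along $\Spec F$.

Being of finite presentation, $S$ is the preimage of a closed subscheme $S_0\subseteq T_0\times\Aff^r$ under some morphism $\Spec R\to\Aff^r$. Let $Q\in\D^{\leq0}((T_0)_R)$ be the pullback of $\cO_{S_0}$. It is supported on $S$, and $\cH^0(Q)=\cO_S$. Lemma~\ref{lem:finite}(ii) applies to $Q$ and to its pullbacks.
\end{construction}

\begin{lemma}\label{lem:centre}
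In this situation, let $E\in\D((T_0)_R)$ be $R$-finite. If $\xi^*E\neq0$, then $\xi$ extends to $T_0(R)$.
\end{lemma}

\begin{proof}
Otherwise $S=\{\xi\}$. Then $\pi$ acts invertibly on the pseudocoherent complex $\RG(E\otimes Q)$, which vanishes by Nakayama's lemma. Since $E\otimes Q$ is supported at one point, $E\otimes Q=0$. But $\xi^*E\otimes_F\xi^*Q\neq0$.
\end{proof}

The next lemma shows how a finite complex detects two distinct extensions.

\begin{lemma}\label{lem:two}
Let $T$ be any scheme, and let $a,b\in T(R)$ be distinct points with the same image $\eta\in T(F)$. Let $E\in\D(T_R)$ be $R$-finite with $\eta^*E\neq0$. Let $d$ be the top degree of $\eta^*E$, and put $H=H^d(\eta^*E)$. Then the images of $H^d(a^*E)$ and $H^d(b^*E)$ in $H$ are not both bounded.
\end{lemma}

\begin{proof}
Choose a model $T\to T_0$ on which $a$ and $b$ remain distinct. Apply Construction~\ref{con:Q} to the image of $\eta$. Let $z_1,\dots,z_m$ be the closed points of $S$, with $z_1$ and $z_2$ coming from $a$ and $b$. Let $N$ be the direct image of $E\otimes Q$ on $(T_0)_R$. It is $R$-finite and supported on $S$.

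Write $N_l$ for the stalk of $N$ at $z_l$, and $N_F$ for its stalk at the generic point of $S$. Then $N_l[1/\pi]=N_F=\RG(N)[1/\pi]$, and there is a triangle
\[
\RG(N)\la\bigoplus_{l=1}^mN_l\stackrel{\delta}{\la}N_F^{\oplus(m-1)},\qquad
\delta\big((v_l)_l\big)=(v_1-v_l)_{l\geq2}.
\]
The cokernel of $H^d(\delta)$ is a torsion module. It embeds in the finitely presented module $H^{d+1}(\RG(N))$, whose torsion part is a direct summand. So this cokernel is killed by some $\pi^r$.

Next we show that the natural map
\[
H^d(N_F)\la H^d\big(\eta^*(E\otimes Q)\big)=H
\]
is surjective. Let $\Spec B\subseteq T$ be the preimage of an affine open of $T_0$ containing the image of $\eta$. Then $N_F$ is a complex over $B\otimes^{\mathbf L}_\ZZ F$. Its cohomology modules are finite-dimensional over $F$, so they surject onto their localizations at the maximal ideal $\mathfrak n$ of $\eta$. By Nakayama's lemma, $(N_F)_{\mathfrak n}$ has the same top degree $d$ as its fibre $\eta^*(E\otimes Q)$. Therefore $H^d(N_F)_{\mathfrak n}$ surjects onto $H$.

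The map $H^d(N_1)\to H$ factors through $H^d(a^*E)$, by means of $a^*Q\to H^0(a^*Q)=R$. The same holds for $N_2$ and $b$. Looking at the first component of $\delta$, we conclude that $\pi^rH=H$ is the sum of the images of $H^d(a^*E)$ and $H^d(b^*E)$. A nonzero $F$-vector space is not bounded, so the lemma follows.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:B}(ii)}

Again we only use the existence of a good kernel.

\begin{theorem}
If $X$ is separated and there is a good kernel $K$ on $X\times Y$, then $Y$ is separated.
\end{theorem}

\begin{proof}
Suppose not. By Lemma~\ref{lem:rankone} there are distinct $a,b\in Y(R)$ with common image $\eta\in Y(F)$. The complex $K_\eta\in\D(X_F)$ is nonzero; let $d$ be its top degree. Write $X=\lim X_i$ with separated models $X_i$, and fix one of them, $X_0$.

Let $U=\Spec A$ be the preimage of any affine open of $X_0$, with coordinates $t$. By Lemma~\ref{lem:charts}(i) and Proposition~\ref{prop:split}(i), the complexes $\RG(U_R,K_a)$ and $\RG(U_R,K_b)$ are pseudocoherent over $R[t]$. Since $R[t]$ is coherent, their cohomology modules are finitely generated over it.

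\smallskip\noindent\emph{Step 1: a point of $X(R)$.}
Choose $U$ on which $\cH^d(K_\eta)$ is nonzero. Its module of sections is finite over $F[t]$, and so is the quotient of $A\otimes_\ZZ F$ acting faithfully on it. Hence its support contains a point with residue field finite over $F$. Replace $F$ by that field and $R$ by an extension of the valuation. The points $a$ and $b$ stay distinct. We obtain $\xi\in X(F)$ such that
\[
(\xi,\eta)^*K\in\D^{\leq d}\qquad\text{and}\qquad H:=H^d\big((\xi,\eta)^*K\big)\neq0.
\]

The direct image of $K_a$ on $(X_i)_R$ is $R$-finite. Its fibre at the image of $\xi$ is nonzero, because the cohomology of that fibre in degree $d$ surjects onto $H$. By Lemma~\ref{lem:centre} the image of $\xi$ extends to $X_i(R)$. These extensions are unique, hence compatible. They define $c\in X(R)$ extending $\xi$.

\smallskip\noindent\emph{Step 2: boundedness.}
Now choose $U$ containing the image of $c$, and put $M=\RG(U_R,K_a)$, so that $c^*M=(c,a)^*K$. The modules $H^i(M)$ with $i>d$ are finitely generated over $R[t]$ and vanish after inverting $\pi$. Almost all are zero, so a power of $\pi$ kills them all. It follows that some $\pi^r$ kills the cohomology of $c^*(M^{\geq d+1})$.

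On the other hand, $H^d(c^*(M^{\leq d}))$ is the ordinary pullback of $H^d(M)$, and is finitely generated over $R$. So $\pi^rH^d(c^*M)$ lies in a finitely generated submodule of $H^d(c^*M)$. Thus the image of $H^d((c,a)^*K)$ in $H$ is bounded. The same argument applies to $b$.

\smallskip
The complex $E=K_c\in\D(Y_R)$ is $R$-finite, with $a^*E=(c,a)^*K$ and $b^*E=(c,b)^*K$. So Step~2 contradicts Lemma~\ref{lem:two}.
\end{proof}

This completes the proof of Theorem~\ref{thm:B}. Theorem~\ref{thm:A} follows by applying it to an equivalence $\Perf(Y)\cong\Perf(X)$ and to its inverse.

\section{Applications and examples}\label{S6}

We first prove Theorem~\ref{thm:C}. We then give two examples which mark the limits of Theorem~\ref{thm:B}.

\subsection{The proper correspondence}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Theorem~\ref{thm:B}, $Y$ is noetherian and separated. Let $K$ and $\Psi$ be as in Proposition~\ref{prop:kernel}, and put $\cH=\bigoplus_i\cH^i(K)$. Choose a separated model $Y\to Y_0$. By Lemma~\ref{lem:charts}(i) and Proposition~\ref{prop:split}(i), the direct image $\cH_0$ of $\cH$ on $X\times Y_0$ is coherent. In particular $\cH$ is of finite type. Let $W$ be the closed subscheme defined by its annihilator.

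The direct image of $\cO_W$ embeds in the sheaf of endomorphisms of $\cH_0$. So $W\to X\times Y_0$ is finite, with image the support $W_0$ of $\cH_0$. By Nakayama's lemma, the direct image of $K$ has nonzero fibre at every point of $W_0$. Lemma~\ref{lem:centre}, for discrete valuation rings mapping to $X$, now gives the valuative criterion of properness for $W_0\to X$. Hence $W\to X$ is proper. The same argument shows that $W\to Y$ is proper. It is surjective because no $K_y$ vanishes.

Composition with $\Psi$ is a fully faithful functor $\D(Y\times Y)\to\D(X\times Y)$ taking the structure sheaf of the diagonal to $K$. Thus $\Gamma(Y,\cO_Y)\to\End(K)$ is an isomorphism. The action of $\Gamma(X,\cO_X)$ on $K$ therefore defines a homomorphism $\rho\colon\Gamma(X,\cO_X)\to\Gamma(Y,\cO_Y)$. For every $r$, the function $p^*r-q^*\rho(r)$ kills $\cH$, so it vanishes on $W$.

For (i), note that $W$ is separated and of finite type over $k$, and that $W\to Y$ is a $k$-morphism. For excellent $k$ one could now quote \cite{Ha}; we argue directly. Choose a Nagata compactification $W\subseteq\ov W$ over $k$. Write $Y=\lim Y_i$, with $Y_i$ of finite type over $k$ and with affine transition maps \cite[Theorem C.9]{TT}. The immersion $W\to\ov W\times_kY$ is proper, hence closed. As $W$ is of finite type over $k$, the affine morphism $W\to\ov W\times_kY_i$ is a closed immersion for large $i$. So $W\to Y_i$ is proper.

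Now $\cO_{Y_{\mathrm{red}}}$ embeds in the direct image of $\cO_{W_{\mathrm{red}}}$, which is coherent over $Y_i$. Thus $Y_{\mathrm{red}}\to Y_i$ is finite. Since $Y$ is noetherian, $\cO_Y$ has a finite filtration whose quotients are coherent on $Y_{\mathrm{red}}$. Hence $Y\to Y_i$ is finite, and $Y$ is of finite type over $k$. If $X$ is proper over $k$, then so is $W$, and so is its image $Y$.

For (ii), $W$ is quasi-excellent because it is of finite type over $X$. By a theorem of Ogoma \cite{Og}, quasi-excellence descends along proper surjective morphisms of noetherian schemes.
\end{proof}

\begin{corollary}\label{cor:BO}
Let $X$ be a smooth projective variety over an algebraically closed field $k$, with $\omega_X$ or $\omega_X^{-1}$ ample. Then every quasi-compact, quasi-separated scheme $Y$ derived equivalent to $X$ is isomorphic to $X$.
\end{corollary}

\begin{proof}
Take $\Psi$ to be an equivalence. By Theorem~\ref{thm:C} and its proof, $Y$ is proper over $k$ and $\Psi$ is $k$-linear. The category $\D(Y)$ is indecomposable, so $Y$ is connected. By \cite{CNS2}, $\Psi$ identifies the perfect complexes on the two schemes, and also the bounded coherent ones. So every coherent sheaf on $Y$ is perfect, and $Y$ is a smooth variety. Now apply \cite[Theorem 2.5]{BO}.
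\end{proof}

\subsection{Two examples}

\begin{example}\label{ex:rings}
Theorem~\ref{thm:A}(i) has no analogue for associative rings. Let $k\subset L$ be a field extension of infinite degree, and put
\[
A=\begin{pmatrix}k&L\\0&L\end{pmatrix},\qquad A'=\begin{pmatrix}L&L\\0&k\end{pmatrix}.
\]
The ring $A$ has length three as a right module over itself. Let $P$ be its simple projective right module and $S$ its other simple module. There is an exact sequence $0\to P\to e_{11}A\to S\to0$. It shows that $P[1]\oplus S$ is a tilting complex with endomorphism ring $A'$, so $A$ and $A'$ are derived equivalent \cite{Ri}. Every $k$-subspace of the upper right corner of $A'$ is a right ideal. Hence $A'$ is not right noetherian.
\end{example}

\begin{example}\label{ex:zariski}
The adjoint in Theorem~\ref{thm:B}(i) cannot be omitted. We use Zariski's surface \cite[Section 2.3.A]{Lz}. Let $S$ be the blow-up of $\mathbb P^2_{\mathbb C}$ at twelve very general points of a smooth cubic. Let $C$ be the strict transform of the cubic, let $H$ be the pullback of a line, and put $L=H+C$. Then $L$ is nef and big, and $L|_C$ has degree zero and infinite order. The ring $B=\bigoplus_{m\geq0}H^0(S,mL)$ is not finitely generated, hence not noetherian.

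For $m\geq1$ we have $H^*(C,mL|_C)=0$. Since $K_S=-C$, Kawamata--Viehweg vanishing gives $H^{>0}(S,mL-C)=0$. Together with the rationality of $S$, this shows that $H^{>0}(S,mL)=0$ for all $m\geq0$. Let $X$ be the total space of $\cO_S(-L)$. It is a smooth threefold with $\RG(X,\cO_X)=B$. So pullback is a fully faithful functor $\Perf(\Spec B)\to\Perf(X)$.
\end{example}

\end{document}
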